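\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\Pd}{\mathcal P_\delta}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}

\title{\bfseries\boldmath On the Spectral Region of Two-Way\\ $n$-Cycle Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
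Verbeken and Ginis found the eigenvalue region of stochastic matrices on a directed $n$-cycle with self-loops. We remove the one-way hypothesis. For every $n\geq3$ we determine the exact region when backward steps are allowed on any prescribed set of edges, and also when they are allowed everywhere and the cycle affinity has any prescribed value. In both cases we find the region of each winding number separately. This replaces the triangular bounds of Kolchinsky, Ohga, and Ito by the attainable sets and answers their question about tighter regions. The boundary alternates between segments realized by uniform cycles and arcs realized by cycles without self-loops. At finite affinity the arcs come from polynomials of Zolotarev and Akhiezer type. For a prescribed support they come from explicit polynomials, and the possible spectra depend only on the matching number of the two-way edges. As a consequence we obtain the least exit-rate bound with which a continuous-time cycle of given affinity can have a prescribed oscillatory mode, or a prescribed slowest oscillatory mode.
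\end{abstract}

\section{The problem and the main result}\label{sec:intro}

Let $n\geq3$. We consider row-stochastic $n\times n$ matrices $A$ with
\begin{equation}\label{eq:shape}
 A_{j,j}=\alpha_j\geq0,\qquad A_{j,j+1}=p_j>0,\qquad A_{j+1,j}=q_j\geq0,
\end{equation}
and with all other entries zero. States are numbered modulo $n$, and edge $j$ joins the states $j$ and $j+1$. The \emph{affinity} of $A$ is
\[
 F(A)=\log\frac{p_1\cdots p_n}{q_1\cdots q_n},
\]
with $F(A)=\infty$ if some $q_j$ vanishes. Zero affinity forces a real spectrum, and reversing the labels changes the sign of a finite affinity. We therefore assume $F(A)>0$ throughout. We study two kinds of families:
\begin{itemize}
\item[(I)] for a number $0<F<\infty$, all matrices \eqref{eq:shape} with $F(A)=F$;
\item[(II)] for a set $B$ of edges, all matrices \eqref{eq:shape} with $q_j=0$ for $j\notin B$.
\end{itemize}
In either case, $\Sigma$ denotes the union of the spectra of the family. When $B$ contains every edge, family (II) has the same spectra as its members of infinite affinity (Proposition~\ref{prop:spectra}). Thus every affinity is covered.

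These sets answer a question about continuous-time cycles. Suppose that the number of stages and the thermodynamic driving $F$ are given. How large must the largest exit rate be if the generator is to have a prescribed nonreal eigenvalue? Corollary~\ref{cor:rate} gives the exact minimum and shows that every optimal generator has the same exit rate at all stages.

For stochastic matrices without a support restriction, the eigenvalue region is due to Dmitriev, Dynkin, and Karpelevich~\cite{DD,Karp}. Ran and Teng~\cite{RT} considered prescribed zero patterns in low dimension. The one-way cycle, which is family (II) with $B=\varnothing$, was treated for $n=4$ in~\cite{VVAG} and for all $n$ by Verbeken and Ginis~\cite{VG}. Their theorem is our starting point. Its proof uses the fact that the characteristic equation is a product with one factor for each state, and this property is lost when backward steps are present. They show by a three-state example that backward steps enlarge the region. A different sparse family is classified in~\cite{VG2}.

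For two-way cycles, the earlier results known to us are enclosures. Ohga, Ito, and Kolchinsky~\cite{OIK} proved a sector bound conjectured by Barato and Seifert~\cite{BS}. Kolchinsky, Ohga, and Ito~\cite{KOI} then proved the ellipse conjecture of Uhl and Seifert~\cite{US}. Their Theorem~1 places an upper-half-plane eigenvalue of winding number $k$ in the triangle with vertices $-1$, $1$, and the corresponding eigenvalue $\omega_k$ of the uniform cycle. They observe numerically that part of this triangle is empty, and ask whether tighter regions can be found. Xu and Meng~\cite{XM} cut off the apex of the triangle when the geometric means of the rates are also known. We find the attainable part exactly. It retains the side from $1$ to $\omega_k$, while the side from $\omega_k$ to $-1$ is replaced by an arc in the interior of the triangle.

\subsection{Winding numbers and extremal polynomials}

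Write $\Cp=\{z:\Imag z>0\}$, $r=\lfloor n/2\rfloor$, and $K=\lfloor(n-1)/2\rfloor$. If $Av=\lambda v$ with $\lambda\in\Cp$ and $v\neq0$, the \emph{winding number} of $\lambda$ is
\[
 k=\frac1{2\pi}\sum_{j=1}^n\Arg\frac{v_{j+1}}{v_j}.
\]
Lemma~\ref{lem:winding} shows that it is a well-defined integer between $1$ and $K$.

Each family enters the answer through three parameters:
\[
 (\delta,\tau,\mu)=
 \begin{cases}
 \bigl(1/\cosh(F/2),\ \tanh(F/(2n)),\ r\bigr)&\text{for family (I)},\\
 \bigl(0,\ 1,\ \text{the matching number of }B\bigr)&\text{for family (II)}.
 \end{cases}
\]
The matching number is the largest number of pairwise disjoint edges in $B$. For $1\leq k\leq K$, put
\[
 \theta_k=\frac{2\pi k}{n},\qquad
 \omega_k=\cos\theta_k+\ii\tau\sin\theta_k,\qquad
 \phi_k=\Arg(\omega_k-1).
\]
Then $\pi/2<\phi_1<\dots<\phi_K<\pi$.

We call a polynomial \emph{normalized} if it has the form
\[
 T(z)=\prod_{i=1}^n\frac{z-x_i}{1-x_i},\qquad 1>x_1\geq\dots\geq x_n,
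\]
and \emph{symmetric} if $T(-z)=(-1)^nT(z)$. On $\Cp$ we use its logarithm
\[
 \ell_T(z)=\sum_{i=1}^n\Log\frac{z-x_i}{1-x_i}.
\]
A \emph{$k$-point} of $T$ is a point $\lambda\in\Cp$ with $\ell_T(\lambda)=2\pi\ii k$. If the zeros of $T$ are simple, we denote its critical points by $c_1>\dots>c_{n-1}$ and call $h_i=|T(c_i)|=(-1)^iT(c_i)$ its \emph{heights}.

For $1\leq j\leq r$ and $0\leq t<1$, we define a symmetric normalized polynomial $Z_{j,t}$. If $\delta=0$, set
\begin{equation}\label{eq:Z0}
 Z_{j,t}(z)=z^{n-2j}\left(\frac{z^2-t}{1-t}\right)^{j}.
\end{equation}
If $\delta>0$, let $Z_{j,t}$ be the one with simple zeros and heights
\begin{equation}\label{eq:Zdelta}
 h_j=h_{n-j}=\frac{\delta}{1-t},\qquad h_i=\delta\quad(i\neq j,n-j).
\end{equation}
It exists and is unique by Lemma~\ref{lem:heights}. Finally, set
\[
 j(k)=\begin{cases}1,&4k\leq n,\\ \mu,&4k>n,\end{cases}
 \qquad
 L_k=\{k\text{-points of }Z_{j(k),t}:0\leq t<1\}.
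\]

\begin{theorem}[Spectral region]\label{thm:region}
Consider family \textup{(I)}, or family \textup{(II)} with $B\neq\varnothing$, and let $1\leq k\leq K$.
\begin{enumerate}
\item[(a)] The set $L_k$ is an arc starting at $\omega_k$. There is a continuous positive function $R_k$ such that
\[
 L_k=\{1+R_k(M)\ee^{\ii M}:\phi_k\leq M<\pi\}.
\]
\item[(b)] Let $\lambda\in\Cp$ and $M=\Arg(\lambda-1)$. Some matrix of the family has $\lambda$ as an eigenvalue of winding number $k$ if and only if
\begin{equation}\label{eq:criterion}
 M\geq\phi_k\quad\text{and}\quad|\lambda-1|\leq R_k(M).
\end{equation}
\item[(c)] If $k<K$, then $R_k<R_{k+1}$ on $[\phi_{k+1},\pi)$. Hence, with $\kappa(M)=\max\{k:\phi_k\leq M\}$,
\[
 \Sigma\cap\Cp=\{1+R\ee^{\ii M}:\phi_1\leq M<\pi,\ 0<R\leq R_{\kappa(M)}(M)\}.
\]
\item[(d)] The set $\Sigma$ is invariant under conjugation. Its real points form $[-1,1]$ for even $n$ and $(-1,1]$ for odd $n$.
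\end{enumerate}
\end{theorem}

For $B=\varnothing$, statements (a)--(c) hold with $z^{n-1}(z-t)/(1-t)$ in place of $Z_{j(k),t}$; this is the result of~\cite{VG}. The two theorems together cover every support between the one-way and the two-way cycle with self-loops.

\subsection{Reading the arcs and constructing a matrix}

In family (II) the extremal matrices are explicit. Choose $j$ disjoint edges in $B$. For each chosen edge $i$ put $q_i=t$ and $p_{i+1}=1-t$, and let every other forward probability be $1$. The eigenvalues of this matrix are the solutions of
\[
 z^{n-2j}(z^2-t)^j=(1-t)^j.
\]
Equations of this shape also occur in Ito's description of the Karpelevich boundary~\cite{Ito}. By Theorem~\ref{thm:region}, a single two-way edge already gives the full region of every winding number $k\leq n/4$.

In family (I) the extremal matrices are built in Proposition~\ref{prop:realize}. For even $n$, the polynomial $Z_{1,t}$ is a Zolotarev polynomial in the variable $z^2$. The polynomial $Z_{r,t}$ is a multiple of the polynomial of least deviation on two symmetric intervals, studied by Akhiezer. We do not need their representations by elliptic functions. Several arcs are elementary, as shown in Section~\ref{sec:real}. For example, when $n=4$ the upper region is the triangle with vertices $0,\ii\tau,1$, which is half of the triangle in~\cite{KOI}.

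\subsection{Why symmetry produces this geometry}

The eigenvalues of $A$ solve $T=1$ for a normalized polynomial $T$. The affinity bounds the heights of $T$ from below, and the conditions $\alpha_j\geq0$ give inequalities between $T$ and its reflection in the origin. Section~\ref{sec:reduction} derives these constraints. We then maximize $|\lambda-1|$ along a ray from $1$ over all polynomials that satisfy them. At finite affinity, the main step is to prove that a maximizer is symmetric. Symmetric polynomials come from matrices, so the maximum is attained in the original family. Among symmetric polynomials it is best to raise only one pair of heights, and the sign of $\Real\lambda$ decides which pair.

Section~\ref{sec:families} constructs the arcs. Sections~\ref{sec:finite} and~\ref{sec:support} prove their optimality for families (I) and (II). Section~\ref{sec:boundary} orders them, and Section~\ref{sec:real} treats the real axis and the rate question.

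\section{From the characteristic equation to real-rooted polynomials}\label{sec:reduction}

For $0<s\leq1$, the matrix $(1-s)I+sA$ lies in the same family as $A$ and has the same eigenvectors. Consequently,
\begin{equation}\label{eq:star}
 \text{if $\lambda$ is attained, then so is $1+s(\lambda-1)$,}
\end{equation}
and the winding number is unchanged.

For the next formula, let $A$ have the shape \eqref{eq:shape}, with arbitrary real diagonal entries and arbitrary row sums. Put $a_j=\sqrt{p_jq_j}$. Let $J(s)$ be the Hermitian matrix on the same cycle with diagonal entries $\alpha_j$ and with $J(s)_{j,j+1}=a_j\ee^{\ii s}$. A permutation contributing to either characteristic determinant is one of the two rotations or a product of disjoint transpositions of neighbours. Terms of the second kind, including the identity, sum to a monic polynomial $\chi$ that depends only on the $\alpha_j$ and $a_j^2$. Thus
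\begin{equation}\label{eq:det}
 \det(zI-A)=\chi(z)-\prod_jp_j-\prod_jq_j,\qquad
 \det(zI-J(s))=\chi(z)-2\cos(ns)\prod_ja_j.
\end{equation}
Taking $s=\pi/(2n)$ shows that $\chi$ has only real zeros. If $A$ is stochastic, then $\chi(1)=\prod p_j+\prod q_j>0$. We call $T_A=\chi/\chi(1)$ the \emph{discriminant} of $A$, as in Floquet theory. The characteristic polynomial of $A$ is $\chi(1)(T_A-1)$.

The next lemma is a periodic version of the inequalities of Friedland and Melkman for nonnegative Jacobi matrices~\cite{FM}.

\begin{lemma}\label{lem:constraints}
The discriminant $T=T_A$ is normalized, and its zeros satisfy
\begin{equation}\label{eq:zeros}
 x_i+x_{n+1-i}\geq0\qquad(1\leq i\leq n).
\end{equation}
In family \textup{(I)}, the polynomial $T^2-\delta^2$ has $2n$ real zeros $e_1\geq\dots\geq e_{2n}$, and
\begin{equation}\label{eq:edges}
 e_l+e_{2n+1-l}\geq0\qquad(1\leq l\leq2n).
\end{equation}
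\end{lemma}

\begin{proof}
Since $A$ has no eigenvalue greater than $1$, we have $T\geq1$ on $[1,\infty)$. Hence $x_1<1$. The matrix $J(s)+J(s+\pi)=2\operatorname{diag}(\alpha_j)$ is positive semidefinite. By Weyl's inequality, the $i$th largest eigenvalue of one summand and the $i$th smallest eigenvalue of the other have a nonnegative sum. For $s=\pi/(2n)$ both summands have characteristic polynomial $\chi$, which gives \eqref{eq:zeros}.

In family (I) we have $2\prod a_j=\delta\chi(1)$. Both $J(0)\oplus J(\pi/n)$ and $J(\pi)\oplus J(\pi+\pi/n)$ therefore have characteristic polynomial $\chi(1)^2(T^2-\delta^2)$. The same argument gives \eqref{eq:edges}.
\end{proof}

The first assertion of the following lemma also appears in~\cite{KOI,XM}.

\begin{lemma}\label{lem:winding}
Let $Av=\lambda v$ with $\lambda\in\Cp$ and $v\neq0$. Every ratio $w_j=v_{j+1}/v_j$ is defined and lies in $\Cp$. The winding number is $k$ exactly when $\lambda$ is a $k$-point of $T_A$.
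\end{lemma}

\begin{proof}
Put $I_j=\Imag(\overline{v_j}v_{j+1})$. Multiplying row $j$ of the eigenvalue equation by $\overline{v_j}$ gives
\[
 p_jI_j=q_{j-1}I_{j-1}+|v_j|^2\Imag\lambda.
\]
Going once around the cycle yields $I_j\geq\ee^{-F(A)}I_j$, so every $I_j$ is nonnegative. If $I_j=0$, then $v_j=0$ and hence $I_{j-1}=0$; repeating this would give $v=0$. Thus every $I_j$ is positive.

For $0\leq t\leq1$, the equations
\[
 \lambda=\alpha_j(t)+p_j(t)w_j+tq_{j-1}/w_{j-1}
\]
determine real continuous functions $\alpha_j(t)$ and $p_j(t)$. Their imaginary parts show that $p_j(t)>0$. The matrix with entries $\alpha_j(t),p_j(t),tq_j$ has eigenvalue $\lambda$ and equals $A$ at $t=1$. By \eqref{eq:det}, its real-rooted polynomial $\chi_t$ is positive at $\lambda$. The sum of $\Arg(\lambda-x)$ over the zeros $x$ of $\chi_t$ is therefore a continuous function of $t$ with values in $2\pi\mathbb Z$, and so is constant. At $t=0$ the zeros are the $\alpha_j(0)$, and the sum is $\sum_j\Arg w_j$.
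\end{proof}

\begin{lemma}\label{lem:kpoint}
Let $T$ be normalized and $1\leq k\leq K$. Then $T$ has a $k$-point if and only if
\begin{equation}\label{eq:exists}
 \max\{|T(x)|:x_{2k+1}\leq x\leq x_{2k}\}<1.
\end{equation}
The $k$-point is unique and is a simple zero of $T-1$. If $T$ is symmetric, the real part of its $k$-point has the sign of $n-4k$.
\end{lemma}

\begin{proof}
On $\Cp$ we have $\Imag\ell_T'(z)=\sum_i\Imag(z-x_i)^{-1}<0$. Hence $T'\neq0$ there, and $\Imag\ell_T$ decreases strictly from $n\pi$ to $0$ along each horizontal line. For symmetric $T$ it equals $n\pi/2$ on the imaginary axis, which proves the last assertion.

The level set $\Imag\ell_T=2\pi k$ is a smooth curve $z(y)$ with $\Imag z(y)=y>0$. Along it, $d\ell_T/dy$ is real and $1=(d\ell_T/dy)\Imag(1/\ell_T')$. Thus $T(z(y))$ is positive and strictly increasing, and it tends to infinity with $y$. It remains to show that its limit as $y\downarrow0$ is the maximum in \eqref{eq:exists}.

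If $x_{2k+1}=x_{2k}$, the boundary values of $\Imag\ell_T$ exceed $2\pi k$ to the left of this zero and are less than $2\pi k$ to its right. The curve then tends to this zero. Otherwise $\ell_T-2\pi\ii k$ continues analytically to $(x_{2k+1},x_{2k})$ and is real there. It has one critical point in this interval, a nondegenerate maximum. A second branch of its real locus crosses the axis perpendicularly at that point, and this branch must be our curve.
\end{proof}

In particular, the $k$-point moves smoothly along a smooth family of normalized polynomials as long as \eqref{eq:exists} holds.

We pass from polynomials back to matrices by the following rescaling. Let $\chi$ be the monic multiple of a normalized polynomial $T$. Suppose that a nonnegative matrix of shape \eqref{eq:shape} has this $\chi$ in \eqref{eq:det}, and that $\prod p_j+\prod q_j=\chi(1)$. The matrix is irreducible, and its Perron root is $1$ because $T>1$ on $(1,\infty)$. Diagonal similarity by the Perron vector makes it stochastic. This preserves the diagonal, the support, the affinity, and $\chi$.

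\begin{proposition}[Complete spectra for a prescribed support]\label{prop:spectra}
A normalized polynomial is the discriminant of a matrix in family \textup{(II)} if and only if it satisfies \eqref{eq:zeros} and has at most $\mu$ negative zeros. The matrix can be chosen with infinite affinity.
\end{proposition}

\begin{proof}
Condition \eqref{eq:zeros} is necessary by Lemma~\ref{lem:constraints}. If $B$ contains every edge, then $\mu=r$, and \eqref{eq:zeros} allows at most $r$ negative zeros. Otherwise $B$ is a union of disjoint paths. Taking alternate vertices on each path, together with all isolated vertices, gives $n-\mu$ states with no edge of $B$ between them. The corresponding principal submatrix of $J(\pi/(2n))$ is diagonal and nonnegative. Hence $\chi$ has at most $\mu$ negative zeros.

Conversely, assign the pairs $(x_i,x_{n+1-i})$, $i\leq\mu$, to disjoint edges in $B$. On an edge $j$ carrying the pair $(x,y)$, put $\alpha_j=\alpha_{j+1}=(x+y)/2$ and $a_j=(x-y)/2$. Put $a_j=0$ on the other edges. Use the remaining zeros, which are nonnegative, as the remaining diagonal entries. Then $J(s)$ splits into blocks of order at most two and has the prescribed eigenvalues. Set $p_j=\chi(1)^{1/n}$ and $q_j=a_j^2/p_j$. Some $q_j$ vanishes, so the rescaling applies.
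\end{proof}

\section{Heights and the extremal families}\label{sec:families}

\subsection{Varying the heights}

Let $T$ be normalized with simple zeros. A \emph{velocity} at $T$ is a real rational function $V$ with $V(1)=0$ and $V(z)=O(z)$ at infinity, whose finite poles are simple and lie among the $c_i$. Then $-VT'$ is a polynomial of degree at most $n$ that vanishes at $1$. Thus $T-\eps VT'$ is normalized for small real $\eps$. Along any smooth family with derivative $-VT'$ at $T$, a simple solution $z$ of $T(z)=\text{constant}$ and the heights have derivatives
\begin{equation}\label{eq:variation}
 \dot z=V(z),\qquad \dot h_i=|T''(c_i)|\Res_{c_i}V.
\end{equation}
The first formula is implicit differentiation. The second follows from $\dot h_i=(-1)^i\dot T(c_i)$, since $T''(c_i)$ has sign $(-1)^{i+1}$. These formulas are a polynomial form of Loewner's slit variation.

For $0\leq c<1$, put
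\[
 V_c(z)=\frac{z(1-z^2)}{z^2-c^2}.
\]
Its residues are positive, and
\[
 \frac{V_c(z)}{z-1}=-1-\frac{1+c}{2(z-c)}-\frac{1-c}{2(z+c)},\qquad
 \frac{V_c(z)}{z+1}=-1+\frac{1-c}{2(z-c)}+\frac{1+c}{2(z+c)}.
\]
Consequently,
\begin{equation}\label{eq:signs}
 \Imag\frac{V_c(z)}{z-1}>0>\Imag\frac{V_c(z)}{z+1}\qquad(z\in\Cp).
\end{equation}
We also record the identity
\begin{equation}\label{eq:square}
 \frac{2zV_c(z)}{z^2-1}=-2-\frac{2c^2}{z^2-c^2}.
\end{equation}

We use the following classical theorem of Davis~\cite{Davis}; see also~\cite{EY}. \emph{Given $h_1,\dots,h_{n-1}>0$, there is a real polynomial of degree $n$ with positive leading coefficient whose critical points $c_1>\dots>c_{n-1}$ are real and whose value at $c_i$ is $(-1)^ih_i$. It is unique up to a substitution $z\mapsto az+b$ with $a>0$ and $b\in\R$.}

\begin{lemma}\label{lem:heights}
The map $T\mapsto(h_1,\dots,h_r)$ is a diffeomorphism from the set of symmetric normalized polynomials with simple zeros onto $(0,\infty)^r$. In these coordinates, the derivative $\partial\lambda/\partial h_j$ of a $k$-point is a positive multiple of $V_{c_j}(\lambda)$.
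\end{lemma}

\begin{proof}
Extend the given heights by $h_{n-i}=h_i$, and take a polynomial $P$ from Davis's theorem. Its critical values alternate in sign, so its zeros are real and simple. Translate it so that they sum to zero. The polynomial $(-1)^nP(-z)$ has the same critical values, leading coefficient, and sum of zeros. By uniqueness it equals $P$. Exactly one dilation moves the largest solution of $P=1$ to $1$. This proves bijectivity.

The domain is an open subset of an affine space of dimension $r$. For $j\leq r$, the polynomial $-V_{c_j}T'$ is symmetric and is a tangent vector to this space. By \eqref{eq:variation}, it increases $h_j=h_{n-j}$ and fixes the other heights to first order. The differential is therefore invertible, and the formula for $\partial\lambda/\partial h_j$ follows.
\end{proof}

\subsection{Symmetric polynomials come from matrices}

For $0<\delta<1$, let $\Pd$ be the set of normalized polynomials for which $T^2-\delta^2$ has only real zeros. By Rolle's theorem and the intermediate value theorem, this is equivalent to requiring simple zeros and $h_i\geq\delta$ for all $i$. The construction below is the usual one for periodic Jacobi matrices~\cite{Ferguson}, with data chosen to make the diagonal vanish.

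\begin{proposition}\label{prop:realize}
Every symmetric $T\in\Pd$ is the discriminant of a matrix in family \textup{(I)} with zero diagonal.
\end{proposition}

\begin{proof}
Let $\chi$ be the monic multiple of $T$. Put $D=\chi'/n$ and $\Pi=\delta\chi(1)/2$. Since $\chi/D$ is odd,
\[
 \frac{\chi(z)}{D(z)}=z-\sum_{i=1}^{n-1}\frac{\sigma_i}{z-c_i},
 \qquad \sigma_i=\frac{|\chi(c_i)|}{|D'(c_i)|}\geq\frac{2\Pi}{|D'(c_i)|}.
\]
Let $s_i>0$ be the larger solution of $s+\Pi^2/(sD'(c_i)^2)=\sigma_i$, and put $a_n=(\sum s_i)^{1/2}$. The probability measure with mass $s_i/a_n^2$ at $c_i$ is even. The recurrence for its orthonormal polynomials therefore gives a symmetric tridiagonal matrix $J'$ of order $n-1$ with zero diagonal and positive off-diagonal entries $a_1,\dots,a_{n-2}$. Its eigenvalues are the $c_i$, and the first components $y_i$ of its unit eigenvectors satisfy $a_n^2y_i^2=s_i$. Define $a_{n-1}>0$ by $a_1\cdots a_n=\Pi$.

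Let $y_i'$ be the last components of these eigenvectors. The corner entry of $(zI-J')^{-1}$ is $a_1\cdots a_{n-2}/D(z)$. Taking residues gives $a_na_{n-1}y_iy_i'=\Pi/D'(c_i)$, and hence $a_n^2y_i^2+a_{n-1}^2(y_i')^2=\sigma_i$. Now close the path by a state $n$ with zero diagonal entry and edge weights $a_{n-1},a_n$. Sorting the non-rotation terms in \eqref{eq:det} by what happens at state $n$, we find that their sum is
\[
 D(z)\left(z-a_n^2\sum_i\frac{y_i^2}{z-c_i}-a_{n-1}^2\sum_i\frac{(y_i')^2}{z-c_i}\right)=\chi(z).
\]
Set $p_j=a_j\ee^{F/(2n)}$ and $q_j=a_j\ee^{-F/(2n)}$. The affinity is $F$, and $\prod p_j+\prod q_j=2\Pi\cosh(F/2)=\chi(1)$. The rescaling of Section~\ref{sec:reduction} finishes the construction.
\end{proof}

\subsection{The arcs}

\begin{proposition}\label{prop:arcs}
Theorem~\ref{thm:region}\textup{(a)} holds. The set $L_k\setminus\{\omega_k\}$ lies in the interior of the triangle with vertices $-1,\omega_k,1$. Each point of $L_k$ is an eigenvalue of winding number $k$ of a matrix in the family with zero diagonal. Moreover, as $t\uparrow1$,
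\begin{equation}\label{eq:limit}
 \text{the monic multiple of $Z_{1,t}-1$ tends to }z^{n-2}(z^2-1).
\end{equation}
\end{proposition}

\begin{proof}
For $j\leq\mu$, the polynomial $Z_{j,t}$ is a discriminant in the family by Proposition~\ref{prop:spectra} or~\ref{prop:realize}. Its zeros sum to zero, so the realizing matrix has zero diagonal. Lemma~\ref{lem:winding} gives the winding number.

The maximum of $|Z_{j,t}|$ on $[x_{i+1},x_i]$ is $\delta$ unless $i\in\{j,n-j\}$. For these exceptional indices it increases strictly and continuously from $\delta$ to infinity with $t$. When $\delta=0$ this holds because it is a constant multiple of $t^{n/2}/(1-t)^j$. All zeros lie in $(-1,1)$, so it follows that
\begin{equation}\label{eq:degenerate}
 \prod_i(1-x_i)\to0\quad\text{and}\quad x_1\to1\qquad(t\uparrow1).
\end{equation}
For $j=1$ we have $|Z_{1,t}|\leq\delta$ on $[-x_2,x_2]$, while the leading coefficient tends to infinity. This forces $x_2\to0$, and \eqref{eq:limit} follows.

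Now take $j=j(k)$. By Lemma~\ref{lem:kpoint}, the $k$-point $\zeta(t)$ exists exactly for $t$ in an interval $[0,t_k)$, and $t_k=1$ unless $2k\in\{j,n-j\}$. The polynomial $Z_{j,0}$ is $z^n$ if $\delta=0$. If $\delta>0$, it is $\delta\,\mathsf T_n(z\cosh(F/(2n)))$, where $\mathsf T_n$ is the Chebyshev polynomial. In both cases it is the discriminant of the uniform matrix with $p_i=(1+\tau)/2$ and $q_i=(1-\tau)/2$. The eigenvector $v_i=\ee^{\ii i\theta_k}$ of this matrix shows that $\zeta(0)=\omega_k$.

We claim that
\begin{equation}\label{eq:flow}
 \zeta'(t)\text{ is a positive multiple of }V_c(\zeta(t))\text{ for some }c=c(t)\in[0,1).
\end{equation}
For $\delta>0$ this is Lemma~\ref{lem:heights}, with $c=c_j$. For $\delta=0$, differentiation of \eqref{eq:Z0} gives
\[
 -\frac{\partial_tZ_{j,t}}{Z_{j,t}'}=\frac{j}{n(1-t)}V_c,\qquad c^2=\frac{(n-2j)t}{n}.
\]
By \eqref{eq:signs}, $\Arg(\zeta-1)$ increases strictly and $\Arg(\zeta+1)$ decreases strictly. This proves the assertion about the triangle.

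It remains to show that $\Arg(\zeta-1)\to\pi$ as $t\uparrow t_k$. If $4k<n$, then $j=1$ and $t_k=1$. A conjugate pair of roots cannot converge to a simple root in \eqref{eq:limit}, so $\zeta\to0$. If $4k\geq n$, then $\Real\zeta\leq0$, and it suffices to show that $\Imag\zeta\to0$. For $t_k=1$ this follows from \eqref{eq:degenerate} and
\begin{equation}\label{eq:imbound}
 (\Imag\zeta)^n\leq\prod_i|\zeta-x_i|=\prod_i(1-x_i).
\end{equation}
For $t_k<1$, a limit point in $\Cp$ would be a $k$-point of $Z_{j,t_k}$, which has none.
\end{proof}

Together with \eqref{eq:star}, this proves that \eqref{eq:criterion} is sufficient. The next two sections prove that it is necessary.

\section{The exact radius at finite affinity}\label{sec:finite}

Let $0<\delta<1$ and $T\in\Pd$. The zeros of $T^2-\delta^2$ satisfy
\[
 1>e_1>e_2\geq e_3>e_4\geq\dots\geq e_{2n-1}>e_{2n}.
\]
The \emph{gaps} of $T$ are the disjoint intervals
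\[
 G_0=[e_1,\infty),\qquad G_i=[e_{2i+1},e_{2i}]\quad(1\leq i<n),\qquad G_n=(-\infty,e_{2n}].
\]
Their union is the set of real points where $|T|\geq\delta$. For $1\leq i<n$, we call $G_i$ \emph{collapsed} if $h_i=\delta$, in which case $G_i=\{c_i\}$. Otherwise we call it \emph{proper}; then $c_i$ lies in its interior. We call $T$ \emph{admissible} if it satisfies \eqref{eq:edges}. Discriminants in family (I) are admissible, and so are all symmetric members of $\Pd$.

\subsection{No gap coincides with its reflected partner}

We use the Floquet exponent of $T$, also known as its comb function~\cite{EY}. Xu and Meng~\cite{XM} applied this function to Markov cycles.

The polynomial $T-y$ has only real zeros for $-\delta\leq y\leq\delta$, so $T/\delta$ omits $[-1,1]$ on $\Cp$. Hence there is a holomorphic function $W$ on $\Cp$ with $|W|>1$ and $W+W^{-1}=2T/\delta$. Put
\begin{equation}\label{eq:Theta}
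 \Theta=\ell_T+\log(2/\delta)-\Log(1+W^{-2}).
\end{equation}
Then $\ee^\Theta=W$, $T=\delta\cosh\Theta$, and $\Real\Theta>0$. Both $W$ and $\Theta$ extend continuously to $\R$, and $\Real\Theta(x)=0$ whenever $|T(x)|\leq\delta$. Where $W$ is real, $\Imag\Theta=\Imag\ell_T$. Thus
\begin{equation}\label{eq:Thetavalues}
 \Imag\Theta=\pi i\ \text{ on }G_i\ \ (0\leq i\leq n),\qquad \Theta(1)=\frac F2,\qquad
 \Theta=\frac F2+2\pi\ii k\ \text{ at the $k$-point}.
\end{equation}
Between consecutive gaps, $T=\delta\cos(\Imag\Theta)$ is monotone. It follows that $\Imag\Theta$ is nonincreasing on $\R$. At infinity, $\Theta(z)-n\Log z$ tends to a real constant.

\begin{lemma}\label{lem:contact}
If $T$ is admissible and not symmetric, then $G_i\neq-G_{n-i}$ for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
The function
\[
 H(z)=\Theta(z)-\overline{\Theta(-\overline z)}-n\pi\ii
\]
is holomorphic on $\Cp$, is continuous up to $\R$, and tends to $0$ at infinity. It is not constant, because $H=0$ would make $T$ symmetric. For real $x$,
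\[
 \Imag H(x)=\Imag\Theta(x)+\Imag\Theta(-x)-n\pi.
\]
If $x\in G_i$ with $i<n$, then \eqref{eq:edges} gives $-x\leq-e_{2i+1}\leq e_{2(n-i)}$. Hence $\Imag\Theta(-x)\geq(n-i)\pi$ and $\Imag H(x)\geq0$. The same inequality is immediate on $G_n$. By evenness it holds whenever $x$ or $-x$ belongs to a gap.

Call a real point \emph{reflecting} if $\Real H$ vanishes on a real neighbourhood of it. At such a point, Schwarz reflection extends $\Imag H$ harmonically, with equal values at conjugate points. Thus $\Imag H$ cannot attain its minimum at a reflecting point or in $\Cp$. Every real point not covered by the previous paragraph is reflecting. We conclude that $\Imag H\geq0$ on $\R$ and $\Imag H>0$ on $\Cp$.

Suppose that $G_i=-G_{n-i}$. Then $\Imag H=0$ on $G_i$. If $G_i$ is a single point, that point is reflecting and is a minimum of $\Imag H$, which is impossible. Otherwise $H$ is real on $G_i$ and tends to $0$ at both of its ends, finite or infinite. It continues analytically across the interior of $G_i$, and Rolle's theorem gives a zero of $H'$ there. Near such a zero, $\Imag H$ takes both signs in $\Cp$. This is again a contradiction.
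\end{proof}

\subsection{A maximizer is symmetric}

Fix $k$ and $M\in(0,\pi)$. Suppose that some admissible polynomial has its $k$-point $\lambda$ on the ray $\Arg(\lambda-1)=M$. A \emph{maximizer} is such a polynomial for which $|\lambda-1|$ is largest.

\begin{proposition}\label{prop:symmetric}
A maximizer exists, and every maximizer is symmetric.
\end{proposition}

\begin{proof}
The zeros of an admissible polynomial lie in $(-1,1)$, since $e_{2n}\geq-e_1>-1$. The equation $T(\lambda)=1$ therefore gives $|\lambda|\leq3$. Along a maximizing sequence, $\Imag\lambda$ is bounded away from zero. By \eqref{eq:imbound}, applied to $\lambda$, the zeros stay away from $1$. A subsequence thus converges to a normalized polynomial with a $k$-point on the ray. Real-rootedness of $T^2-\delta^2$ and \eqref{eq:edges} pass to the limit, so a maximizer exists.

Let $T$ be admissible and not symmetric, with $k$-point $\lambda$. We shall move $\lambda$ outward along the ray. If all bounded gaps are collapsed, Davis's theorem shows that $T$ is a Chebyshev polynomial up to affine changes. Its centre $b=(e_1+e_{2n})/2$ lies in $(0,1)$. Then $T(b+(1-b)z)$ is a symmetric member of $\Pd$ with $k$-point $1+(\lambda-1)/(1-b)$, as required. From now on, assume that some gap $G_m$ is proper.

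\emph{The equalities in \eqref{eq:edges}.}
A \emph{contact} is an index $l\leq n$ with $e_l+e_{2n+1-l}=0$. With $i=\lfloor l/2\rfloor$, it says that $G_i$ and $-G_{n-i}$ have the same right endpoint or the same left endpoint. By Lemma~\ref{lem:contact}, we have $0<i<n/2$, each $i$ has at most one contact, and the two gaps are not both collapsed.

Let $I$ be the set of indices $i$ that have a contact and for which both gaps are proper. For $i\in I$, write $y_i=e_l$ for the common endpoint. The numbers $y_i$ are distinct and lie in $[0,1)$. Put
\[
 S=I\cup\{n-i:i\in I\},\qquad D(z)=\prod_{s\in S}(z-c_s).
\]
For $i\in I$ and $s\in S$, the numbers $y_i-c_s$ and $-y_i-c_{n-s}$ are nonzero and have opposite signs. For $s\neq i$ this follows from the order of the gaps. For $s=i$ it holds because $y_i$ and $-y_i$ are endpoints of $G_i$ and $G_{n-i}$ on opposite sides. Since $|S|$ is even,
\begin{equation}\label{eq:Dsign}
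 D(y_i)D(-y_i)>0\qquad(i\in I).
\end{equation}

\emph{An improving velocity.}
For a real polynomial $P$ of degree less than $|I|$, with $P=0$ if $I$ is empty, the function
\[
 \widetilde V(z)=(z-1)\left(1+\frac{(z-\lambda)(z-\overline\lambda)P(z^2)}{D(z)}\right)
\]
is a velocity, and $\widetilde V(\lambda)=\lambda-1$. For $y=y_i$,
\[
 \widetilde V(y)+\widetilde V(-y)
 =-2-P(y^2)\left(\frac{(1-y)|y-\lambda|^2}{D(y)}+\frac{(1+y)|y+\lambda|^2}{D(-y)}\right).
\]
The last factor is nonzero by \eqref{eq:Dsign}. By interpolation at the points $y_i^2$, we can choose $P$ so that all these sums are positive.

Each function $U_i(z)=(1-z)/(z-c_i)$ is a velocity with positive residue, and $U_i(\lambda)/(\lambda-1)\in\Cp$. Set
\[
 V=\widetilde V+\eta\Bigl(\sum_{G_i\text{ collapsed}}U_i-\beta U_m\Bigr),
\]
where $\beta\in\R$ is chosen to make $V(\lambda)/(\lambda-1)$ real. For small $\eta>0$,
\begin{equation}\label{eq:improving}
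 \frac{V(\lambda)}{\lambda-1}>0,\qquad
 V(y_i)+V(-y_i)>0\ \ (i\in I),\qquad
 \Res_{c_i}V>0\ \ (G_i\text{ collapsed}).
\end{equation}

\emph{The perturbed polynomial.}
Consider the $k$-point of $T-(\eps V+\eps'U_m)T'$. At $(\eps,\eps')=(0,0)$, the derivative of $\Arg(\lambda-1)$ is zero in $\eps$ and positive in $\eps'$. The implicit function theorem gives $\eps'=O(\eps^2)$ for which the $k$-point remains on the ray. Call the resulting polynomial $T_\eps$. By \eqref{eq:variation} and \eqref{eq:improving}, for small $\eps>0$ its $k$-point is farther from $1$ and all its heights exceed $\delta$.

We check \eqref{eq:edges} for $T_\eps$. Strict inequalities persist by continuity. The contacts belonging to $I$ become strict by \eqref{eq:variation} and \eqref{eq:improving}. Every other contact involves a collapsed gap $\{c\}$ and a proper gap $[a,b]$. Since $0\leq c+a<c+b$, the equality pairs $a$ with the \emph{right} endpoint of the collapsed gap. The height at $c$ increases at a positive rate and $T''(c)\neq0$. That right endpoint therefore becomes $c+C\sqrt\eps+O(\eps)$ with $C>0$, while $a$ moves by $O(\eps)$. This inequality also becomes strict. Hence $T_\eps$ is admissible, and $T$ is not a maximizer.
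\end{proof}

\subsection{Why one pair of heights suffices}

\begin{proposition}\label{prop:onepair}
The $k$-point of a maximizer lies on $L_k$. Consequently, \eqref{eq:criterion} is necessary in family \textup{(I)}.
\end{proposition}

\begin{proof}
Let $T$ be a maximizer with $k$-point $\lambda$. It is symmetric, so we may use the coordinates of Lemma~\ref{lem:heights}. Every point of $[\delta,\infty)^r$ gives an admissible polynomial. Lower the coordinates of $T$ to $\delta$ one at a time. Condition \eqref{eq:exists} is preserved, the $k$-point ends at $\omega_k$, and $\Arg(\lambda-1)$ decreases by \eqref{eq:signs}. Thus $M\geq\phi_k$.

If $4k=n$, then $\lambda$ and the point of $L_k$ on the same ray both have zero real part, so they coincide. Otherwise, put $j=j(k)$ and $w_i=V_{c_i}(\lambda)/(\lambda-1)\in\Cp$. For $i\leq r$ with $i\neq j$,
\[
 \frac{w_j}{w_i}=1+\frac{c_j^2-c_i^2}{\lambda^2-c_j^2}.
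\]
If $4k<n$, then $j=1$, $c_j^2>c_i^2$, and $\Imag(\lambda^2)>0$. If $4k>n$, then $j=r$ and both inequalities are reversed. In either case $\Imag(w_j/w_i)<0$. Hence $\Arg w_j<\Arg w_i$, and
\[
 \frac{w_j}{\Imag w_j}-\frac{w_i}{\Imag w_i}
\]
is real and positive. The derivatives of $\Log(\lambda-1)$ in $h_j$ and $h_i$ are positive multiples of $w_j$ and $w_i$. By the implicit function theorem, we can therefore increase $h_j$ and decrease $h_i$ so that $\lambda$ moves outward along the ray. Maximality forces $h_i=\delta$. This holds for every such $i$, so $T=Z_{j,t}$ for some $t$.
\end{proof}

\section{The exact radius for a prescribed support}\label{sec:support}

In this section $\delta=0$. We use the convex function introduced for one-way cycles in~\cite{VVAG,VG}, now applied to the zeros of the discriminant. If $z\in\Cp$, $M=\Arg(z-1)$, and $x<1$, then $u=\Arg(z-x)$ lies in $(0,M)$. The law of sines gives
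\begin{equation}\label{eq:f}
 \Log\frac{z-x}{1-x}=f_M(u)+\ii u,\qquad f_M(u)=\log\frac{\sin M}{\sin(M-u)}.
\end{equation}
The function $f_M$ is strictly convex, since $f_M''(u)=\csc^2(M-u)$.

\begin{proposition}\label{prop:support}
Condition \eqref{eq:criterion} is necessary in family \textup{(II)}.
\end{proposition}

\begin{proof}
Let $\lambda$ be the $k$-point of a discriminant. As in~\cite{VG}, Jensen's inequality and \eqref{eq:f} give $f_M(\theta_k)\leq0$. Hence $\sin(M-\theta_k)\geq\sin M$, which means $M\geq(\pi+\theta_k)/2=\phi_k$.

Let $\zeta$ be the point of $L_k$ on this ray, and let $t_*$ be its parameter. Suppose that $\zeta=1+s(\lambda-1)$ with $0<s<1$. For $x<1$, write
\[
 \ell(x)=\Log\frac{\zeta-x}{1-x},
\]
and for real $x$ put $u(x)=\Arg(\zeta-x)$ and $m=u(0)$. The function $u$ is strictly increasing. Replace each zero $x_i$ of the discriminant by $x_i'=1-s+sx_i$. By Proposition~\ref{prop:spectra}, these numbers lie in $(-1,1)$ and consist of $\mu$ pairs $x\geq y$ with $x+y>0$, together with $n-2\mu$ positive singletons. With $j=j(k)$ and $\Lambda(t)=\ell(\sqrt t)+\ell(-\sqrt t)$, we have
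\begin{equation}\label{eq:equal}
 \sum_i\ell(x_i')=2\pi\ii k=j\Lambda(t_*)+(n-2j)\ell(0).
\end{equation}
We show that this is impossible.

\emph{The case $4k=n$.}
Here $\Real\zeta=0$. Each pair has $u(x)+u(y)>u(x)+u(-x)=\pi$, and each singleton has $u(x)>\pi/2$. The imaginary part of the left side of \eqref{eq:equal} therefore exceeds $n\pi/2=2\pi k$.

\emph{The case $4k<n$.}
Here $j=1$ and $\zeta^2\in\Cp$. Put $N=\Arg(\zeta^2-1)$ and $\psi(w)=f_N(2m+w)-f_N(2m)$. Applying \eqref{eq:f} to $\zeta^2$ gives
\[
 \Lambda(t)-2\ell(0)=\psi(w(t))+\ii w(t),
\]
where $w(t)=u(\sqrt t)+u(-\sqrt t)-2m$ increases strictly from $w(0)=0$. Treat each singleton $x$ as a pair $(x,0)$. For every pair, write $\ell(x)+\ell(y)-2\ell(0)=g+\ii w$. Then \eqref{eq:equal} says that
\[
 \sum w=w(t_*),\qquad\sum g=\psi(w(t_*)).
\]
Since $y>-x$, each pair has $w>w(x^2)\geq0$. Thus $w\leq w(t_*)$, and $w=w(b^2)$ for some $b\in(x,1)$. We have $-b<y\leq x<b$ and $u(b)+u(-b)=u(x)+u(y)$. Strict convexity of $f_M$ gives $g<\psi(w)$. The convex function $\psi$ vanishes at $0$ and is therefore superadditive. Hence $\sum g<\sum\psi(w)\leq\psi(w(t_*))$, a contradiction.

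\emph{The case $4k>n$.}
Here $j=\mu$ and $\Imag(\zeta^2)<0$. Put
\[
 C=\frac{\zeta^2-t_*}{\zeta^2-1},\qquad\Phi(x)=\Imag\bigl(C\ell(x)\bigr).
\]
Differentiation gives
\[
 \frac{d}{dt}\bigl(\Phi(\sqrt t)+\Phi(-\sqrt t)\bigr)=\frac{t-t_*}{1-t}\Imag\frac1{\zeta^2-t},\qquad
 \Phi'(x)=\frac1{1-x}\Imag\frac{\zeta^2-t_*}{(\zeta+1)(\zeta-x)}.
\]
By the first formula, $\Phi(x)+\Phi(-x)$ has its minimum $\Phi_*=\Imag(C\Lambda(t_*))$ at $x^2=t_*$. The sum $u(\sqrt t)+u(-\sqrt t)$ is an argument of $\zeta^2-t$, so it decreases from $2m$ to $u(1)+u(-1)$ on $[0,1]$. For $0\leq x<1$, the quotient in the second formula therefore has an argument between $u(1)-u(x)>0$ and $2m-u(-1)-u(x)<\pi$. Thus $\Phi$ is strictly increasing on $[0,1)$.

A pair with $y\leq0$ has $\Phi(x)+\Phi(y)>\Phi(-y)+\Phi(y)\geq\Phi_*$. A pair with $y>0$ has $\Phi(x)+\Phi(y)>2\Phi(0)\geq\Phi_*$. A singleton has $\Phi(x)>\Phi(0)$. Summing gives $\sum_i\Phi(x_i')>\mu\Phi_*+(n-2\mu)\Phi(0)$, which contradicts \eqref{eq:equal}.
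\end{proof}

This completes the proof of Theorem~\ref{thm:region}(b).

\section{Radial sections determine the boundary}\label{sec:boundary}

\begin{proposition}[Ordered radii]\label{prop:order}
For $k<K$ and $\phi_{k+1}\leq M<\pi$, we have $R_k(M)<R_{k+1}(M)$.
\end{proposition}

\begin{proof}
The points $\pm1,\omega_k,\omega_{k+1}$ lie on the ellipse $\{\cos\theta+\ii\tau\sin\theta\}$. By Proposition~\ref{prop:arcs}, $L_k\setminus\{\omega_k\}$ lies strictly inside it. This proves the inequality at $M=\phi_{k+1}$. By continuity, it suffices to show that $L_k$ and $L_{k+1}$ are disjoint.

Suppose that $\zeta$ belongs to both. The sign of $\Real\zeta$ shows that $4(k+1)<n$ or $4k>n$. In either case $j(k)=j(k+1)=j$, and $Z_{j,t}(\zeta)=Z_{j,t'}(\zeta)=1$ for two different parameters $t,t'$.

\emph{The case $\delta=0$.}
The equation $Z_{j,t}(\zeta)=1$ gives
\[
 |1+\sigma(\zeta^2-1)|^j=|\zeta|^{2j-n}\geq1,\qquad\sigma=\frac1{1-t}.
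\]
The function $\sigma\mapsto|1+\sigma(\zeta^2-1)|^2$ is strictly convex and equals $1$ at $\sigma=0$. It takes each value in $[1,\infty)$ at most once for $\sigma>0$. Hence $t=t'$, a contradiction.

\emph{The case $\delta>0$ and $4(k+1)<n$.}
Here $j=1$. Each of the two polynomials is bounded in modulus by $\delta$ on its own interval $[-e_3,e_3]$, and takes the values $\pm\delta$ alternately at $n-1$ points there. Their difference thus has weakly alternating signs at $n-1$ points of the shorter interval. It also vanishes at $\pm1,\zeta,\overline\zeta$. Dividing by $(1-z^2)(z-\zeta)(z-\overline\zeta)$ leaves a polynomial of degree at most $n-4$ with the same alternation. Its divided difference at these $n-1$ points is zero and is a sum of terms of one sign. The polynomial therefore vanishes at all of them, and hence identically. Again $t=t'$.

\emph{The case $\delta>0$ and $4k>n$.}
Here $j=r$. The point $\xi=-\overline\zeta$ lies in the open first quadrant. Put $l=n-2k$, so that $3\leq l<n/2$. For $a>0$ and $0<\theta<\pi$, define
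\[
 \Gamma(a,\theta)=\Arg\bigl(\cosh(a+\ii\theta)-\cosh a\bigr).
\]
Since $\cot\Gamma=-\tan(\theta/2)/\tanh a$, this function decreases in $a$ and increases strictly in $\theta$.

By \eqref{eq:square} and \eqref{eq:flow}, the angle $\Arg(\overline z^{\,2}-1)$ is nondecreasing as $z$ moves along $L_k$. The initial point satisfies $-\overline{\omega_k}=\cosh(F/(2n)+\ii\pi l/n)/\cosh(F/(2n))$. The double-angle formula gives
\begin{equation}\label{eq:lower}
 \Arg(\xi^2-1)\geq\Gamma\left(\frac Fn,\frac{2\pi l}{n}\right).
\end{equation}

Now let $\Theta$ belong to the polynomial whose $(k+1)$-point is $\zeta$. Symmetry and \eqref{eq:Theta} give $\Theta(-\overline z)=\overline{\Theta(z)}+n\pi\ii$. Hence $\Theta(\xi)=F/2+\ii\pi(l-2)$, and $\Imag\Theta=n\pi/2\geq r\pi$ on the imaginary axis. The bounded harmonic function $\Imag\Theta$ has nonnegative boundary values, so it is positive on $\Cp$. Let $O$ be the part of the open first quadrant where $\Imag\Theta<r\pi$. It contains $\xi$, and
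\[
 g=\cosh(\Theta/r)-\cosh(F/(2r))
\]
maps it into $\Cp$. Consider the bounded harmonic function $\Arg g(z)-\Arg(z^2-1)$ on $O$.

At real boundary points greater than $1$, both arguments tend to zero. At every other finite boundary point except $1$, either $\Imag\Theta=r\pi$ or the point lies in $(e_{2r},1)$. In the first case $g$ is real and negative. In the second case, since $G_1,\dots,G_{r-1}$ are collapsed, $\Theta$ is purely imaginary or belongs to $[0,F/2)$. Again $g$ is real and negative. So $\Arg g$ tends to $\pi$ at all these points. The maximum principle for bounded harmonic functions permits the two exceptional points $1$ and $\infty$, and gives $\Arg(z^2-1)\leq\Arg g(z)$ on $O$. At $\xi$ we obtain
\[
 \Arg(\xi^2-1)\leq\Gamma\left(\frac F{2r},\frac{\pi(l-2)}r\right)<\Gamma\left(\frac Fn,\frac{2\pi l}n\right),
\]
because $2r\leq n$ and $n(l-2)\leq(2r+1)(l-2)<2rl$. This contradicts \eqref{eq:lower}.
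\end{proof}

This proves Theorem~\ref{thm:region}(c). For $k<K$, let $z_k$ be the point of $L_k$ on the ray $M=\phi_{k+1}$, and let $L_k'$ be the part of $L_k$ from $\omega_k$ to $z_k$.

\begin{theorem}[Boundary chain]\label{thm:boundary}
For the families of Theorem~\ref{thm:region}, the set $\partial\Sigma\cap\Cp$ is the simple chain
\[
 (1,\omega_1],\quad L_1',\quad[z_1,\omega_2],\quad L_2',\quad\dots,\quad[z_{K-1},\omega_K],\quad L_K.
\]
For $K=1$ it consists of $(1,\omega_1]$ and $L_1$. The segments are attained by circulant matrices of the family, and the arcs by matrices with zero diagonal.
\end{theorem}

\begin{proof}
In polar coordinates about $1$, the region lies under the graph of $R_{\kappa(M)}(M)$ and is empty for $M<\phi_1$. This function is continuous between the levels $\phi_k$ and jumps upward at each of them. The boundary thus consists of the graph pieces and the radial segments at the jumps. The realizations come from Proposition~\ref{prop:arcs} and from \eqref{eq:star} applied to the uniform matrix.
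\end{proof}

\section{The real axis and minimum rates}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:region}\textup{(d)}]
The matrices are real and stochastic, so $\Sigma$ is invariant under conjugation, contains $1$, and lies in the closed unit disk. For even $n$, the uniform matrix has eigenvalue $-1$, and \eqref{eq:star} gives $[-1,1]$. For odd $n$, every matrix is irreducible and has a cycle of odd length. Its period is odd, so $-1$ is not an eigenvalue. By \eqref{eq:limit}, the matrices with discriminant $Z_{1,t}$ have an eigenvalue tending to $-1$. This eigenvalue is eventually real because the limiting root is simple. Now \eqref{eq:star} gives $(-1,1]$.
\end{proof}

Let $Q$ be a Markov generator on the cycle with positive forward rates. Its affinity and its two-way edges are defined from the rates as in Section~\ref{sec:intro}. The matrix $I+Q/c$ is stochastic exactly when every exit rate $-Q_{j,j}$ is at most $c$. It then has the same affinity, two-way edges, and eigenvectors as $Q$.

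\begin{corollary}[Minimum rate bound]\label{cor:rate}
Prescribe a finite affinity $F>0$ or a nonempty set $B$ of permitted two-way edges. Let $\nu=-d+\ii y$ with $d,y>0$, and put $M=\Arg\nu$. Some generator of the prescribed type has $\nu$ as an eigenvalue of winding number $k$ if and only if $y\leq\tau d\cot(\pi k/n)$. In that case, the least possible value of the largest exit rate is
\[
 c_{\min}(\nu,k)=\frac{|\nu|}{R_k(M)}.
\]
It is attained with all exit rates equal. At prescribed finite affinity, every optimal generator has this property. If the winding number is left free, the optimal choice is $k=\kappa(M)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:region} to $\lambda=1+\nu/c$. The stated inequality is $M\geq\phi_k$. All exit rates equal $c$ exactly when $I+Q/c$ has zero diagonal, and Proposition~\ref{prop:arcs} supplies such a matrix. At finite affinity, the discriminant of any optimal matrix is a maximizer. It is symmetric by Proposition~\ref{prop:symmetric}, so $\sum\alpha_j=\sum x_i=0$.
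\end{proof}

By \cite[Theorem~2]{KOI}, if the eigenvalues of $Q$ are listed by decreasing real part, starting with $0$, then a nonreal eigenvalue in position $i$ has winding number $\lfloor i/2\rfloor$. Thus $c_{\min}(\nu,1)$ is the minimum when $\nu$ is required to be the slowest decaying mode.

Three cases have elementary formulas. For $n=3$, zero trace gives $\Real\zeta=-1/2$ on $L_1$, so $c_{\min}=2d/3$. For $4k=n$, the arc is the segment from $\ii\tau$ to $0$, so $c_{\min}=d$. Finally, let $n$ be even, $\mu=n/2$, and $4k>n$. Then $c(t)=0$ in \eqref{eq:flow}, and \eqref{eq:square} shows that $\zeta^2-1$ remains a positive multiple of $\omega_k^2-1$. The arc lies on a hyperbola, and substituting $\zeta=1+\nu/c_{\min}$ gives
\[
 c_{\min}(\nu,k)=\frac{d^2-y^2+2\sigma dy}{2(d+\sigma y)},\qquad
 \sigma=-\frac{1+\tau^2}{2\tau}\tan\theta_k>0.
\]

For the three-state target $-1+\ii/2$, Verbeken and Ginis~\cite{VG} found the minimum $5/6$ for one-way cycles and $2/3$ without a support restriction. The first formula shows that one two-way edge suffices to reach $2/3$. At prescribed affinity, the target is attainable exactly when $\tanh(F/6)\geq\sqrt3/2$, and the minimum is then always $2/3$.

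\section{Conclusion}

The discriminant replaces the product over states that governs the one-way cycle. A prescribed support limits the number of its negative zeros, a prescribed affinity bounds its heights, and nonnegative holding probabilities compare it with its reflection. Once a backward step is permitted, the farthest eigenvalue on each ray from $1$ comes from a symmetric discriminant in an explicit one-parameter family. This determines the region of each winding number, the boundary of their union, and the minimum rates.

For a prescribed support, Proposition~\ref{prop:spectra} also describes all possible complete spectra. We have not obtained the corresponding description at fixed finite affinity, where the inequalities \eqref{eq:edges} were used only as necessary conditions. Networks with several cycles are also outside the scope of this argument.

\end{document}
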